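\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of the Parity Lower Bound\\ for Permutation Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the values of a permutation of $[n]$ are read as a stream. Braverman and Zamir proved that a randomized $p$-pass algorithm needs $\Omega(n/p)$ bits of memory to find its sign. We give a short, self-contained proof with an explicit constant. No XOR lemma is needed: the proof uses one sign-reversing involution, one application of the Cauchy--Schwarz inequality, and the two eigenvalues of the all-ones matrix.
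\end{abstract}

\section{Introduction}
\label{sec:introduction}

An algorithm reads a sequence $\pi_1,\ldots,\pi_n$ in which each element of $[n]$ is guaranteed to appear once. Its task is to output $\sgn(\pi)$, which is $1$ or $-1$ according to whether the number of inversions is even or odd. Remembering the set of values read so far, together with a running parity, solves the task with $n+1$ bits.

Inversion counting in streams was studied by Ajtai, Jayram, Kumar, and Sivakumar~\cite{AJKS02}, and Berendsohn~\cite{Ber25} raised the question of counting modulo two. He pointed out an obstacle to proving a lower bound: if the stream is divided between two players, a single bit of communication determines the sign.

Braverman and Zamir~\cite{BZ26} overcame this obstacle with three players. They embed many independent permutations of $[3]$ in one stream and apply an XOR lemma of Bhangale, Braverman, Khot, Liu, and Minzer~\cite{BBKLM25} to the product of their signs. That lemma carries the difficulty of the proof. Braverman and Minzer~\cite{BM26} later gave a direct treatment of the same three-player game, in an appendix to their work on parallel repetition. Their method converts a contradiction among the constraints of a game into a sequence of Cauchy--Schwarz steps, each of which removes some players and duplicates the others.

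\subsection{Permutation parity}

We reprove the lower bound of Braverman and Zamir~\cite[Theorem~1.1]{BZ26} in the following explicit form. Their results on pattern detection are independent of it, and we do not revisit them.

\begin{theorem}[Permutation parity]
\label{thm:main}
If a randomized $p$-pass streaming algorithm with $s$ bits of memory outputs the sign of each permutation of $[n]$ with probability at least $2/3$, then
\[
        (3p-1)s\ge\frac n{1400}-3.
\]
In particular, $s=\Omega(n/p)$, and one pass requires $\Omega(n)$ bits.
\end{theorem}

The simplification comes from changing the hard distribution. The first player receives about one percent of the values, and the other two split the rest at random. For this distribution the cancellation in the sign is an exact orthogonality relation, visible after a single Cauchy--Schwarz step. We therefore need no auxiliary games and no contradiction among their constraints. The argument is specific to the sign and does not reprove the general results of~\cite{BBKLM25,BM26}.

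\subsection{Related techniques}

The use of three increasing blocks, and the passage from a correlation bound to a space bound, follow~\cite{BZ26}. Our orthogonality relation is the anticommutation rule for products of Majorana operators, written in the Jordan--Wigner representation~\cite{JW28}. Hastings and O'Donnell~\cite{HO22} combined that rule with the Lov\'asz theta function to bound the eigenvalues of fermionic Hamiltonians, and we use the same principle. Lemma~\ref{lem:vectors} is a theta-function bound for codes in which all distances are even. Such codes were studied by Alon and Lubetzky~\cite{AL07}, and the proof of the lemma is in the spirit of Delsarte's method~\cite{Del73}. No result from these works is assumed below.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the idea, Section~\ref{sec:preliminaries} fixes the model and notation, and Section~\ref{sec:parity} contains the proof.

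\section{Overview}
\label{sec:overview}

\paragraph{From signs to orthogonal vectors.}
The stream lists three sets $A_x,B,C$. The first is indexed by a word $x\in[100]^m$, which selects one value from each of $m$ intervals. We must show that the sign has exponentially small correlation with every bounded product $F(x)G(B)H(C)$. For fixed $x$, we regard everything except $G$ as a vector $v_x$ indexed by $B$. The formula for $v_x$ still makes sense when $B$ meets $A_x$, although such a pair describes no permutation. Once these extra entries are included, $v_x$ and $v_y$ are orthogonal whenever $x$ and $y$ differ in an odd number of coordinates.

\paragraph{Saving more than a factor of four.}
Forgetting that $B$ avoids $A_x$ costs a factor of $2^m$ in the correlation. We therefore need to improve the trivial bound on $\|\sum_xv_x\|^2$ by more than a factor of four per coordinate. To do so, we weight the inner products $\langle v_x,v_y\rangle$ by a tensor power of a matrix with two eigenvalues. Orthogonality lets us negate the off-diagonal entries of this matrix for free. Over a large alphabet, this changes the ratio of the eigenvalues from $r$ to roughly $2-r$, and we may then pass to its absolute value. Two such steps take the ratio from $5$ to $3$ to $1$, and save a factor of nearly five.

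\section{Preliminaries}
\label{sec:preliminaries}

An algorithm with $s$ bits of memory has at most $2^s$ states and gives its answer at the end of the last pass. Its transitions may depend arbitrarily on the position, the pass number, and a random string, none of which is charged to its memory.

We write $d(x,y)$ for Hamming distance, $S\sd T$ for symmetric difference, and $\overline S$ for $[n]\setminus S$. Norms are Euclidean and are not normalized. For any $S,T\subseteq[n]$, disjoint or not, put
\[
        \chi(S,T)=(-1)^{|\{(u,w)\in S\times T\,:\,u>w\}|}.
\]
Directly from this definition,
\begin{equation}
\label{eq:chi}
\begin{gathered}
        \chi(S\sd S',T)=\chi(S,T)\chi(S',T),\qquad
        \chi(S,T\sd T')=\chi(S,T)\chi(S,T'),\\
        \chi(S,S)=(-1)^{\binom{|S|}2}.
\end{gathered}
\end{equation}

\section{The Lower Bound for Parity}
\label{sec:parity}

We begin with an inequality for vectors, use it to bound the correlation of the sign with product functions, and then deduce the theorem.

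\subsection{Vectors that are orthogonal at odd distances}

\begin{lemma}
\label{lem:vectors}
Let $(v_x)_{x\in[100]^m}$ be real vectors with $\langle v_x,v_y\rangle=0$ whenever $d(x,y)$ is odd. Then
\[
        \Bigl\|\sum_xv_x\Bigr\|^2\le22.4^m\sum_x\|v_x\|^2.
\]
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the $100\times100$ identity and all-ones matrices, and define
\[
        q(\alpha,\beta)
        =\sum_{x,y}\bigl((\alpha I+\beta J)^{\otimes m}\bigr)_{xy}\langle v_x,v_y\rangle
        =\sum_{x,y}(\alpha+\beta)^{m-d(x,y)}\beta^{d(x,y)}\langle v_x,v_y\rangle.
\]
Only even distances contribute, so $q(\alpha,\beta)=q(\alpha+2\beta,-\beta)$.

The matrices $\alpha I+\beta J$ share an orthonormal eigenbasis, with eigenvalues $\alpha$ and $\alpha+100\beta$. Expanding their tensor powers in the corresponding product basis gives
\begin{equation}
\label{eq:spectral}
        q(\alpha,\beta)=\sum_{j=0}^m w_j\,\alpha^{m-j}(\alpha+100\beta)^j.
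\end{equation}
The weights $w_j$ are nonnegative and independent of $\alpha,\beta$, since a basis vector $e$ contributes the weight $\|\sum_xe(x)v_x\|^2$. We now have
\[
        q(0,5)\le q(100,4)=q(108,-4)\le q(108,2)=q(112,-2)\le q(112,0).
\]
Indeed, the eigenvalue pairs of these six terms are
\[
        (0,500),\quad(100,500),\quad(108,-292),\quad(108,308),\quad(112,-88),\quad(112,112).
\]
Each inequality replaces both eigenvalues by upper bounds on their absolute values, which cannot decrease~\eqref{eq:spectral}. The first term of the chain is $5^m\|\sum_xv_x\|^2$, and the last is $112^m\sum_x\|v_x\|^2$.
\end{proof}

\subsection{A correlation bound for the sign}

Let $n=m+2b$, where $m,b$ are positive integers and $100m\le n$. For $x\in[100]^m$, put
\[
        A_x=\{100(i-1)+x_i:i\in[m]\}.
\]
An \emph{instance} is a triple $(x,B,C)$ such that $A_x,B,C$ partition $[n]$ and $|B|=|C|=b$. There are $100^m\binom{2b}b$ instances. The permutation $\pi$ of an instance lists $A_x$, then $B$, then $C$, each in increasing order. Every inversion has its later entry in $B$ or in $C$, so
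\begin{equation}
\label{eq:sign}
        \sgn(\pi)=\chi(A_x,B)\,\chi(\overline C,C).
\end{equation}

\begin{lemma}
\label{lem:correlation}
For a uniformly random instance and any functions $F,G,H$ with values in $[-1,1]$,
\[
        \bigl|\E[\sgn(\pi)F(x)G(B)H(C)]\bigr|\le0.95^m.
\]
\end{lemma}

\begin{proof}
For $U\subseteq[n]$, let $h(U)=\chi(U,\overline U)H(\overline U)$ if $|\overline U|=b$, and let $h(U)=0$ otherwise. Define vectors $v_x$, indexed by all sets $S\subseteq[n]$, by
\[
        v_x(S)=F(x)\,\chi(A_x,S)\,h(A_x\sd S).
\]
Since $h$ is nonzero on at most $\binom nb$ sets, $\|v_x\|^2\le\binom nb$.

Suppose that $d=d(x,y)$ is odd, and let $D=A_x\sd A_y$, a set of size $2d$. By~\eqref{eq:chi},
\[
        \langle v_x,v_y\rangle
        =F(x)F(y)\sum_{S\subseteq[n]}\chi(D,S)\,h(A_x\sd S)\,h(A_y\sd S).
\]
The involution $S\mapsto S\sd D$ exchanges the two $h$ factors and multiplies $\chi(D,S)$ by $\chi(D,D)=(-1)^{d(2d-1)}=-1$. Hence the sum is zero, and Lemma~\ref{lem:vectors} applies to these vectors.

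Let $Z$ be the sum of $\sgn(\pi)F(x)G(B)H(C)$ over all instances. If $|B|=b$ and $B$ meets $A_x$, then $|A_x\sd B|<m+b$ and so $v_x(B)=0$. If instead $B$ avoids $A_x$, then $A_x\sd B=\overline C$ for a unique instance $(x,B,C)$. Thus~\eqref{eq:sign} gives
\[
        Z=\sum_{|B|=b}G(B)\sum_xv_x(B).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:vectors},
\[
        Z^2\le\binom nb\Bigl\|\sum_xv_x\Bigr\|^2
        \le22.4^m\,100^m\binom nb^2
        \le47.5^{2m}\binom nb^2.
\]
Finally,
\[
        \binom nb=\binom{2b}b\prod_{i=1}^m\frac{2b+i}{b+i}\le2^m\binom{2b}b.
\]
Therefore $|Z|\le95^m\binom{2b}b$, and dividing by the number of instances proves the lemma.
\end{proof}

\subsection{From the correlation bound to streaming}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claim is trivial for $n<200$. Otherwise choose $m\in\{\lfloor n/100\rfloor-1,\lfloor n/100\rfloor\}$ with $n-m$ even, and run the algorithm on the permutation of a uniformly random instance.

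Fix the random string. Over its $p$ passes the algorithm reads $3p$ blocks. Its \emph{record} consists of the $3p-1$ states between consecutive blocks, together with the answer $\Pi\in\{-1,1\}$. There are at most $2^{(3p-1)s+1}$ records. An instance produces a given record exactly when each of the $3p$ readings, started from its prescribed state, ends in the next prescribed state or answer. Each of these conditions involves only one of $x$, $B$, and $C$. The indicator of a record is therefore a product $F(x)G(B)H(C)$ of $\{0,1\}$-valued functions.

The answer is constant on each record, so summing Lemma~\ref{lem:correlation} over the records bounds $\E[\sgn(\pi)\Pi]$ by $2^{(3p-1)s+1}\,0.95^m$. Averaging over the random string and using the success probability gives
\[
        \frac13\le\E[\sgn(\pi)\Pi]\le2^{(3p-1)s+1}\,0.95^m.
\]
Since $0.95^{14}<1/2$ and $m>n/100-2$, we conclude that
\[
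        (3p-1)s\ge\frac m{14}-1-\log_23\ge\frac n{1400}-3.\qedhere
\]
\end{proof}

\end{document}
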